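\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{2.2ex\@plus .2ex}%
  {\centering\normalfont\scshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\blfootnote}[1]{\begingroup\renewcommand{\thefootnote}{}%
  \footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{sp}}

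\begin{document}

\begin{center}
{\scshape\large Nonzero Operators on $L_p$ for $0<p<1$\\[0.3ex]
and the Critical Exponent $1+p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\noindent{\scshape Abstract.} Let $0<p<1$ and $p<q\le2$. We show that every
nonzero operator from $L_p$ into a Hausdorff topological vector space is an
isomorphism on an isometric copy of $\ell_q$. Kalton proved this for $q=2$,
and he found copies of $L_q$ for all these $q$ when the operator takes values
in $L_0$. We also determine how far his second theorem extends to arbitrary
range spaces: every nonzero operator on $L_p$ preserves a copy of $L_q$ if and
only if $q>1+p$. A single quotient map gives the counterexample for all
$q\le1+p$.
\end{quote}

\section{Introduction}

By a theorem of Day, the space $L_p=L_p(0,1)$ carries no nonzero continuous
linear functional when $0<p<1$ \cite{Da40}. Thus a nonzero operator on $L_p$
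cannot have finite rank, and one may ask how large it is forced to be. Say
that an operator \emph{preserves a copy} of a space $Y$ if its restriction to
some subspace isomorphic to $Y$ is an isomorphic embedding. The spaces
$\ell_q$ and $L_q$ embed in $L_p$ exactly when $p\le q\le2$. Which of them
does every nonzero operator preserve?

Kalton settled the two endpoints. Every nonzero operator on $L_p$ preserves a
copy of $\ell_2$ \cite{Ka77}, \cite[Chapter 7]{KPR84}. On the other hand, for
$p<s<\infty$ the Lorentz space $L(p,s)$ is a quotient of $L_p$ containing no
copy of $\ell_p$ \cite{Ka80}. Between the endpoints his results depend on the
range space. A nonzero endomorphism of $L_p$ preserves a copy of $L_p$
\cite{Ka78}, and a nonzero operator from $L_p$ into $L_0$ preserves a copy of
$L_q$ for each $p<q\le2$ \cite{Ka80}. These theorems leave open the case of a
general range space for $p<q<2$, and we know of no later result that decides
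it. We answer the question for both $\ell_q$ and $L_q$. The two answers are
different.

\blfootnote{\textit{2020 Mathematics Subject Classification.} Primary 46A16;
Secondary 46E30, 47B38, 60E07.\\
\textit{Key words and phrases.} Quasi-Banach space, quotient of $L_p$, stable
random variable, strictly singular operator, distortion.}

Vector spaces are real, operators are linear and continuous, and $0<p<1$
throughout. A \emph{random variable on $A$}, for a set $A$ of positive
measure, is a function vanishing outside $A$. Its law, and the independence of
such variables, refer to normalized measure on $A$.

\begin{theorem}\label{thm:seq}
Let $T$ be a nonzero operator from $L_p$ into a Hausdorff topological vector
space, and let $p<q\le2$. There are a set $A$ and independent standard
$q$-stable random variables on $A$ such that $T$ is an isomorphism on their
closed linear span. In particular, $T$ preserves a copy of $\ell_q$.
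\end{theorem}

Hence every nonzero quotient of $L_p$ contains $\ell_q$ for all $p<q\le2$. The
proof uses the functions $w|w|^{i\tau}$ on the complex plane. Their Poisson
integrals are all $q$-stable, and an operator contradicting the theorem could
be made small on finitely many of them at once. Fourier synthesis in $\tau$
then makes it small on a variable of finite variance, and this forces it to
vanish. The use of eigenfunctions of dilations recalls the proof of Krivine's
theorem \cite{Kr76}.

\begin{theorem}\label{thm:fun}
If $1+p<q\le2$, every nonzero operator from $L_p$ into a Hausdorff topological
vector space is an isomorphism on a subspace isometric to $L_q$.
\end{theorem}

This is the easiest of the three results. It adapts Kalton's approach to the
Gaussian case, using the fact that $|z|^p$ is superharmonic away from zero for
the symmetric $q$-stable process when $q>1+p$. The restriction on $q$ cannot
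be removed by any other choice of subspace.

\begin{theorem}\label{thm:counter}
There is a proper closed subspace $\mathcal N$ of $L_p$ such that the quotient
map $L_p\to L_p/\mathcal N$ preserves no copy of $L_q$ for any
$p\le q\le1+p$.
\end{theorem}

Together with Kalton's example at $q=p$, the three theorems give a complete
answer. All nonzero operators on $L_p$ preserve a copy of $\ell_q$ exactly for
$p<q\le2$, and a copy of $L_q$ exactly for $1+p<q\le2$.

For Theorem~\ref{thm:counter} we select a family of almost stable vectors which
comes arbitrarily close to every copy of $L_{1+p}$, but whose combinations
cannot cheaply cancel a constant. The selection combines the distortion of
Hilbert space, due to Odell and Schlumprecht \cite{OS94}, with the coding of
Maurey--Rosenthal \cite{MR77} and Gowers--Maurey \cite{GM93}. Kalton used
ideas from distortion in a quasi-Banach construction in \cite{Ka95}. Our
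separation into rapidly increasing levels is in the spirit of Roberts's
needlepoint construction; see \cite{KP80}.

\section{Preliminaries}

Write $\|f\|_0=\E\min(|f|,1)$, so that $\|\cdot\|_0$ metrizes convergence in
probability. An \emph{$F$-seminorm} is a nonnegative subadditive function
$\rho$ with $\rho(af)\le\rho(f)$ for $|a|\le1$ and $\rho(af)\to0$ as $a\to0$.
Every vector topology is defined by its continuous $F$-seminorms. For $T$ as in
Theorem~\ref{thm:seq}, we can therefore compose $T$ with one of them to obtain
a nonzero continuous $F$-seminorm $\rho$ on $L_p$. If $\rho\ge\delta>0$ on a
sphere about zero in a linear subspace, then $\{\rho<\delta\}$ meets the
closure of that subspace in a bounded set. Hence $T$ is an isomorphism on the
closure.

\begin{definition}
For $0<q\le2$, a random variable $Z$ is \emph{standard $q$-stable} if
$\E e^{itZ}=e^{-|t|^q}$.
\end{definition}

We use the following classical facts \cite{ST94,Sa99}. The moments of $Z$ of
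positive order less than $q$ are finite. For $q<2$ its density is bounded and
is asymptotic to a positive multiple of $|h|^{-1-q}$. If the $Z_j$ are
independent copies of $Z$ and $\sum|a_j|^q=1$, then $\sum a_jZ_j$ has the law
of $Z$. On any nonatomic probability space, integration against a stable
process is a linear map taking every unit vector of $L_q$ to a copy of $Z$. In
particular $L_q$ embeds isometrically in $L_s$ for $0<s<q$.

\begin{proposition}[Odell and Schlumprecht {\cite[Section 3]{OS94}}]
\label{prop:os}
For every $\eta>0$ there are relatively open subsets
$\mathcal C_1,\mathcal C_2,\ldots$ of the unit sphere of $\ell_2$, invariant
under changes of sign of the coordinates, each meeting every
infinite-dimensional closed subspace, such that
\[
 \sum_t|x_ty_t|\le\eta\qquad(x\in\mathcal C_i,\ y\in\mathcal C_j,\ i\ne j).
\]
\end{proposition}

The open sets in this formulation are small neighborhoods of the asymptotic
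sets constructed in \cite{OS94}. We also need a coupling form of convergence
to a stable law.

\begin{lemma}\label{lem:couple}
Let $Z$ be standard $r$-stable, $0<r<2$, and let $C,\varepsilon>0$. There is
$\delta>0$ with the following property. Suppose that $N\ge1/\delta$,
$0\le c\le C$, and $X$ is an odd nondecreasing function of $Z$ with
\begin{equation}\label{eq:couple}
 |N(1-\E\cos tX)-c^rt^r|<\delta\qquad(\delta\le t\le1/\delta).
\end{equation}
Then the sum of $N$ independent copies of $X-cN^{-1/r}Z$ has
$\|\cdot\|_0<\varepsilon$.
\end{lemma}

\emph{Proof.} Consider a sequence of such data with $\delta\to0$ and $c$
convergent. Put $X'=cN^{-1/r}Z$ and $D=X-X'$. The sums of $N$ independent
copies of $X$ and of $X'$ converge in law to the same multiple of $Z$. By the
convergence criterion for triangular arrays \cite[\S25]{GK54},
$N\Prob(X>h)$ and $N\Prob(X'>h)$ have a common limit $c'h^{-r}$ for every
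$h>0$, and
\[
 \lim_{h\to0}\limsup N\,
 \E\bigl[X^2\chi_{\{|X|\le h\}}+X'^2\chi_{\{|X'|\le h\}}\bigr]=0.
\]
The events $\{X>h\}$ and $\{X'>h\}$ are nested, so their symmetric difference
has probability $o(1/N)$. The same holds on the negative half-line. Using the
levels $\pm s,\ldots,\pm ks$ and letting $k\to\infty$, we get
$N\Prob(|D|>2s)\to0$ for each $s>0$. Now
\begin{align*}
 \min(D^2,1)\le{}&\chi_{\{|D|>2s\}}+4s^2\chi_{\{\max(|X|,|X'|)>h\}}\\
 &+2X^2\chi_{\{|X|\le h\}}+2X'^2\chi_{\{|X'|\le h\}}.
\end{align*}
Pass to the limit along the sequence, then let $s\to0$, and finally $h\to0$.
This gives $N\E\min(D^2,1)\to0$. Since $D$ is symmetric, the sums tend to zero
in probability. \qed

\section{Stable subspaces preserved by every nonzero operator}

In this section $\rho$ is a nonzero continuous $F$-seminorm on $L_p$. The first
lemma is a variant of the argument behind Kalton's theorem on $\ell_2$
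\cite{Ka77}. Related constructions for $p>1$ appear in \cite{MPRS14}.

\begin{lemma}\label{lem:contract}
If $\E|1+Y|^p<1$, there are a set $A$ of positive measure and $\delta>0$ such
that $\rho(f)\ge\delta$ for every random variable $f$ on $A$ with the law of
$Y$.
\end{lemma}

\emph{Proof.} Suppose not, and fix $\kappa$ with $\E|1+Y|^p<\kappa<1$. Let
$f=\sum a_i\chi_{A_i}$ be simple, with the $A_i$ disjoint. Choose copies $f_i$
of $Y$ on $A_i$ with $\rho(f_i)$ as small as we wish. Then
$\|f+\sum a_if_i\|_p^p=\E|1+Y|^p\,\|f\|_p^p$. After a further approximation we
obtain, for any $\varepsilon>0$, a simple $f'$ with
$\|f'\|_p^p\le\kappa\|f\|_p^p$ and $\rho(f-f')<\varepsilon$. Iterate with
errors $\varepsilon2^{-j}$. Continuity gives $\rho(f)\le\varepsilon$. Thus
$\rho$ vanishes on a dense set, a contradiction. \qed

\begin{lemma}\label{lem:sign}
Let $Y$ be symmetric with finite nonzero variance, or standard $q$-stable with
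$1+p<q<2$. Then $\E|1+tY|^p<1$ for all small $t>0$.
\end{lemma}

\emph{Proof.} Put $\psi(h)=\frac12(|1+h|^p+|1-h|^p)-1$, so that
$\E|1+tY|^p-1=\E\psi(tY)$ and $|\psi(h)|\le C\min(h^2,|h|^p)$. In the first
case dominated convergence gives
$t^{-2}\E\psi(tY)\to\frac12p(p-1)\E Y^2<0$. In the second, the asymptotics of
the density show that $t^{-q}\E\psi(tY)$ tends to a positive multiple of
\[
 \int_\R\frac{\psi(h)}{|h|^{1+q}}\,dh
 =\mathrm{p.v.}\!\int_\R\frac{|w|^p-1}{|1-w|^{1+q}}\,dw
 =\int_{-1}^1\frac{(1-|w|^p)(|w|^{q-1-p}-1)}{|1-w|^{1+q}}\,dw .
\]
The last step is the substitution $w\mapsto1/w$ on $|w|>1$. It changes the
integral truncated at distance $\varepsilon$ from $1$ by
$O(\varepsilon^{2-q})$. The final integrand is negative when $q>1+p$. \qed

\emph{Proof of Theorem~\ref{thm:fun}.} The two lemmas give $t>0$ and a set $A$
such that $\rho$ is bounded below on all copies of $tZ$ on $A$, where $Z$ is
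standard $q$-stable. These copies include a sphere of the subspace of stable
integrals on $A$, and that subspace is isometric to $L_q$. \qed

For smaller $q$ we reach a variable of finite variance by combining several
stable variables. Fix $p<q<2$. Let $\lambda$ be the measure on
$\mathbb C\setminus\{0\}$ with density proportional to $|w|^{-2-q}$, normalized
by $\int(1-\cos\operatorname{Re}w)\,d\lambda=1$. For a bounded Borel function
$\theta:\R\to\mathbb C$ put
$f_\theta(w)=\operatorname{Re}\bigl(w\,\theta(\log|w|)\bigr)$.

\begin{definition}
A \emph{Poisson integral} is a real-linear map $\theta\mapsto X(\theta)$ into
the random variables on a probability space such that
\[
 \E e^{iX(\theta)}=\exp\Bigl(-\int(1-\cos f_\theta)\,d\lambda\Bigr)
 \qquad\text{for every }\theta.
\]
\end{definition}

Every nonatomic probability space carries one. Indeed, sum the odd function
$f_\theta$ over the points with $|w|>\varepsilon$ of a Poisson process of
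intensity $\lambda$, and let $\varepsilon\to0$. Separating the points with
$|w|\le1$ from the others gives
\begin{equation}\label{eq:poisson}
 \E|X(\theta)|^p\le\Bigl(\int_{|w|\le1}f_\theta^2\,d\lambda\Bigr)^{p/2}
 +\int_{|w|>1}|f_\theta|^p\,d\lambda\le C\|\theta\|_{L_2(m)}^p .
\end{equation}
Here $m$ is the finite measure with density $e^{(2-q)s}$ for $s\le0$ and
$e^{(p-q)s}$ for $s>0$. Write $\theta_\tau(s)=e^{i\tau s}$. The map
$w\mapsto cw|w|^{i\tau}$ preserves $\lambda$ when $|c|=1$, so
$X(c\theta_\tau)$ is then standard $q$-stable.

\begin{lemma}\label{lem:simult}
Suppose that, for every sequence $(Z_j)$ of independent standard $q$-stable
variables on $A$,
\begin{equation}\label{eq:singular}
 \inf\Bigl\{\rho\Bigl(\sum a_jZ_j\Bigr):
 (a_j)\text{ finitely supported},\ \sum|a_j|^q=1\Bigr\}=0 .
\end{equation}
Let $\Sigma\subset\R$ be finite and $\varepsilon>0$. Then every nonatomic
sub-$\sigma$-algebra on $A$ carries a Poisson integral $X$ with
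$\rho(X(c\theta_\tau))<\varepsilon$ for all $\tau\in\Sigma$ and $|c|\le1$.
\end{lemma}

\emph{Proof.} We use induction, starting from $\Sigma=\emptyset$. To add a
frequency $\sigma$, take a sequence of independent nonatomic subalgebras of the
given algebra. In the $j$th choose $X_j$ for $\Sigma$ with tolerance
$\varepsilon2^{-j}$. There are finitely many nonzero real numbers $a_j$, with
$\sum|a_j|^q=1$, such that
\begin{equation}\label{eq:two}
 \rho\Bigl(\sum a_jX_j(\theta_\sigma)\Bigr)<\varepsilon/2,\qquad
 \rho\Bigl(\sum a_jX_j(i\theta_\sigma)\Bigr)<\varepsilon/2 .
\end{equation}
To find them, first use \eqref{eq:singular} to choose successive normalized
blocks of coefficients, the $k$th making the first expression smaller than
$\varepsilon2^{-k-1}$. Then apply \eqref{eq:singular} to the corresponding
blocks of the sequence $X_j(i\theta_\sigma)$.

Put $\zeta_j=\operatorname{sgn}(a_j)|a_j|^{-i\sigma}$ and
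\[
 X(\theta)=\sum_j|a_j|\,X_j\bigl(\zeta_j\,\theta(\cdot+\log|a_j|)\bigr).
\]
The $j$th term corresponds to the function $w\mapsto f_\theta(|a_j|\zeta_jw)$,
and multiplication by $|a_j|\zeta_j$ carries $\lambda$ to $|a_j|^q\lambda$. By
independence, $X$ is a Poisson integral. For $\tau\in\Sigma$ and $|c|\le1$ we
have $X(c\theta_\tau)=\sum_jX_j(c_j\theta_\tau)$ with $|c_j|\le1$, which gives
the required bound. At the new frequency,
$X(c\theta_\sigma)=\sum_ja_jX_j(c\theta_\sigma)$, and \eqref{eq:two}
applies. \qed

\emph{Proof of Theorem~\ref{thm:seq}.} The case $q=2$ is contained in the proof
of Theorem~\ref{thm:fun}. Let $q<2$. The variable $X(\chi_{(-\infty,0]})$ is
symmetric and has finite nonzero variance. By Lemmas~\ref{lem:sign}
and~\ref{lem:contract}, there are $A$, $\delta>0$ and
$\theta=t\chi_{(-\infty,0]}$ such that $\rho(X(\theta))\ge\delta$ for every
Poisson integral $X$ on $A$.

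The $\theta_\tau$ span a dense subspace of $L_2(m)$, by uniqueness of Fourier
transforms of finite measures. So \eqref{eq:poisson} and the continuity of
$\rho$ give a trigonometric polynomial $P$ with $\rho(X(\theta-P))<\delta/2$
for every $X$. Write $P$ as a sum of $M$ terms $c\theta_\tau$ with $|c|\le1$.
If \eqref{eq:singular} held for every sequence on $A$, then
Lemma~\ref{lem:simult} with $\varepsilon=\delta/(2M)$ would give an $X$ with
$\rho(X(P))<\delta/2$. This is impossible. Hence \eqref{eq:singular} fails for
some sequence, and $T$ is an isomorphism on its closed span. \qed

\section{A quotient map which preserves no copy of $L_{1+p}$}

From now on $r=1+p$ and $Z$ is standard $r$-stable. Since $L_r$ embeds in $L_q$
for $q\le r$, it suffices to prove Theorem~\ref{thm:counter} for $q=r$. We
realize $L_p$ on $\Omega=\{0,1\}^{\mathbb N}$ with the fair product measure.
Let $\F_t$ be the finite algebra generated by the first $t$ digits, and put
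$d_tf=\E[f|\F_t]-\E[f|\F_{t-1}]$. Intervals $(a,b]$ are intervals of positive
integers. Let $\Omega_k$ be the set of sequences whose first zero is in
position $k$. It is an atom of $\F_k$ of measure $2^{-k}$.

\medskip
\emph{Subharmonic test functions.} Write $\jb z=(1+z^2)^{1/2}$ and
\[
 \LL u(z)=\int_0^\infty\bigl(u(z+h)+u(z-h)-2u(z)\bigr)h^{-1-r}\,dh .
\]

\begin{definition}
A family $\U$ of smooth real functions on $\R$ is \emph{admissible} if there
are positive constants $c,C_1,C_2,\ldots$ such that every $u\in\U$ satisfies
\[
 |u^{(k)}(z)|\le C_k\jb z^{p-k}\quad(k\ge1),\qquad \LL u(z)\ge c\jb z^{-2}.
\]
The \emph{defect} of $v\in L_1(\Omega)$ at time $a$ is
\[
 D_\U(v,a)=\sup\E\bigl[u(z)-u(z+v)\bigr],
\]
where $u:\Omega\to\U$ and $z:\Omega\to\R$ range over the $\F_a$-measurable
maps.
\end{definition}

If $B$ is a common Lipschitz constant for $\U$, then $D_\U(\cdot,a)$ is
$B$-Lipschitz on $L_1$. If $a\le b$ and $v$ is $\F_b$-measurable, then
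\begin{equation}\label{eq:subadd}
 D_\U(v+v',a)\le D_\U(v,a)+D_\U(v',b).
\end{equation}
A positive multiple of $\LL$ generates the symmetric $r$-stable process. As
$r>1$ and $u',u''$ are bounded, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
 \E u(z+cZ)\ge u(z)\qquad(u\in\U,\ z,c\in\R).
\end{equation}
Our basic test function is
\[
 u_0(z)=\operatorname{Re}(1+iz)^p
 =\frac p{\Gamma(1-p)}\int_0^\infty(1-e^{-t}\cos tz)\,t^{-1-p}\,dt .
\]
Since $\LL\cos tz=-c\,t^r\cos tz$ with $c>0$, the function $\LL u_0$ is a
positive multiple of $\int_0^\infty e^{-t}\cos tz\,dt=\jb z^{-2}$. Thus
$\{u_0\}$ is admissible. Also $u_0(z)\le1+|z|^p$, while $u_0(z)\to\infty$ and
$u_0'(z)\to0$ as $z\to\infty$.

\begin{lemma}\label{lem:penalty}
Let $H(t)=t^2/(1+t^2)$, and suppose that $|V^{(k)}(z)|\le A\jb z^{p-1-k}$ for
$k=0,1,2$. For $0<\kappa\le1$ and $c\in\R$, the function
$f=\kappa^rH((V-c)/\kappa)$ satisfies $|\LL f(z)|\le C\jb z^{-2}$, where $C$
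depends only on $A$ and $p$.
\end{lemma}

\emph{Proof.} We have $0\le f\le\kappa^r$ and
$|f''(z)|\le C(\kappa^{r-2}\jb z^{2p-4}+\jb z^{p-3})$. For $h\le\jb z/2$ the
second difference of $f$ is therefore bounded in modulus by
\[
 C\kappa^r\min\bigl(1,(h\jb z^{p-2}/\kappa)^2\bigr)+Ch^2\jb z^{p-3}.
\]
These $h$ contribute at most $C\jb z^{(p-2)r}+C\jb z^{p-1-r}$. Here $p-1-r=-2$
and $(2-p)r\ge2$. For the remaining $h$ use
$|f(z+h)-f(z)|\le|V(z+h)|+|V(z)|$ and
\[
 \int_{|h|>\jb z/2}\bigl(\jb{z+h}^{p-1}+\jb z^{p-1}\bigr)|h|^{-1-r}\,dh
 \le C\jb z^{p-1-r}.
\]
The last bound follows by treating $|z+h|\le\jb z$ and $|z+h|>\jb z$
separately. \qed

\begin{definition}
A \emph{block} of dimension $K$ on $(a,b]$ is an $\F_b$-measurable random
vector in $\R^K$, independent of $\F_a$, whose coordinates are independent
copies of $m^{-1/2}$ times a sum of $m$ independent signs, for some $m$. An
\emph{$\eta$-fine sum} on $(a,b]$ is a finite sum $\gamma=\sum a_i\xi_i$ of
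blocks on disjoint subintervals of $(a,b]$, where the $a_i$ are rational,
$|a_i|\le\eta$ and $\sum a_i^2=1$. Its \emph{spectrum} is the unit vector
\[
 \spec(\gamma)=K^{-1/2}\bigl(\|d_t\gamma\|_2\bigr)_{t\ge1}
 =\sum_i|a_i|\spec(\xi_i)\in\ell_2 .
\]
\end{definition}

There are only countably many fine sums. In a fixed dimension their laws tend
to the standard Gaussian law as $\eta\to0$, uniformly over all $\eta$-fine
sums. The next lemma is the main estimate. It makes no assumption on how the
variables $v_j$ depend on $\Gamma$.

\begin{lemma}\label{lem:insert}
Let $\U$ be admissible with Lipschitz constant $B$, let $d\in\mathbb N$, and
let $A,\delta>0$. There are an admissible family $\U'\supset\U$, an integer $M$
and $\eta>0$ with the following property.

Let $\Gamma$ be a vector of dimension at most $d$, formed by listing the
coordinates of several $\eta$-fine sums on $(a,b]$ whose spectra have pairwise
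inner products at most $\eta$. Let $G$ be a standard Gaussian vector of the
same dimension. Let $\Phi$ be an $\F_a$-measurable random function such that,
for each of its values, the partial derivatives of orders $0$ to $3$ are
bounded by $A$ and $\Phi(G)$ is within $\alpha$ in $L_1$ of a multiple of a
standard $r$-stable variable. Then $(a,b]$ can be partitioned into at most $M$
intervals $(t_{j-1},t_j]$ so that
\[
 D_\U\Bigl(\Phi(\Gamma)+\sum_jv_j,\,a\Bigr)
 \le\sum_jD_{\U'}(v_j,t_{j-1})+B\alpha+\delta
\]
whenever each $v_j$ is $\F_{t_j}$-measurable.
\end{lemma}

\emph{Proof.} Constants $C$ depend only on $\U,d,A$ and $p$. Consider all
functions
\begin{equation}\label{eq:U}
 U(x,y)=\E\,u\bigl(x+\Phi(y+G')\bigr),
\end{equation}
where $u\in\U$, the function $\Phi$ is deterministic and obeys the bounds on
derivatives, and $G'$ is any centered Gaussian vector. Since $|\Phi|\le A$, the
functions $U(\cdot,y)$ form an admissible family. Let $V$ run over the at most
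$d+d^2$ partial derivatives of $U$ in $y$ of orders one and two, regarded as
functions of $x$. Each involves at least one derivative of $u$, so
$|V^{(k)}(x)|\le C_k\jb x^{p-1-k}$ for all $k\ge0$. By Lemma~\ref{lem:penalty}
there is $\theta>0$, independent of $\kappa\in(0,1]$, such that for each
$\kappa$ the functions
\begin{equation}\label{eq:Uprime}
 x\longmapsto U(x,y)-\theta\sum_V\kappa^rH\bigl((V(x)-c_V)/\kappa\bigr),
 \qquad c_V\in\R,
\end{equation}
form an admissible family. Let $\U'$ be its union with $\U$. We shall choose
$\kappa$, a number $\tau>0$, and $\eta$, in this order.

Give each time $t$ a weight equal to the sum of the squared coefficients of
the blocks of $\Gamma$ whose intervals end at $t$. Each weight is at most
$d\eta^2$ and the total is at most $d$. If $d\eta^2\le\tau/2$, we can divide
$(a,b]$ into at most $M=\lceil2d/\tau\rceil+1$ intervals $I_j=(t_{j-1},t_j]$ of
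weight at most $\tau$. Form $\Delta_j$ from $\Gamma$ by keeping only the blocks
whose intervals lie in $I_j$. Each coordinate $\Delta_j^k$ is independent of
$\F_{t_{j-1}}$ and is distributed as a weighted sum of independent signs, with
variance $\sigma_{jk}^2\le\tau$. Moreover $\sum_j\sigma_{jk}^2\le1$.

Let $G_j$ be independent centered Gaussian vectors with independent coordinates
of variances $\sigma_{jk}^2$. Each fine sum has lost at most $M$ blocks. Hence
$\|\Gamma-\sum\Delta_j\|_2\le\eta\sqrt{dM}$, and the same bound holds for
$G-\sum G_j$ in a suitable coupling. We have
\begin{equation}\label{eq:moments}
 \sum_j\E\bigl(|\Delta_j|^3+|G_j|^3\bigr)\le C\sqrt\tau,\qquad
 \sum_j\sum_{k\ne l}\E\bigl|\E[\Delta_j^k\Delta_j^l\,|\,\F_{t_{j-1}}]\bigr|
 \le C\eta .
\end{equation}
The first bound is Khintchine's inequality. In the second, two coordinates of
one fine sum contribute zero. For coordinates of different sums, note that
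$d_t\Delta_j^k$ is either $d_t\Gamma^k$ or zero. Orthogonality of martingale
differences then bounds their contribution by
$\sum_t\|d_t\Gamma^k\|_2\|d_t\Gamma^l\|_2\le d\eta$.

We now use Lindeberg's replacement method. Fix $\F_a$-measurable $u$ and $z$.
On each atom of $\F_a$ define $U_j$ by \eqref{eq:U} with $G'=\sum_{i>j}G_i$.
Put $z_j=z+\sum_{i\le j}v_i$ and $y_j=\sum_{i\le j}\Delta_i$. At step $j$, let
$V$ run over the derivatives of $U_j$ at $y=y_{j-1}$, and put
$e_V=V(z_j)-V(z_{j-1})$. Then $|e_V|\le C$.

The value $U_{j-1}(x,y)$ is the mean of $U_j(x,y+G_j)$. Expand both
$U_j(z_j,y_j)$ and $U_j(z_{j-1},y_{j-1}+G_j)$ to second order about $y_{j-1}$.
In the first expansion replace each coefficient $V(z_j)$ by $V(z_{j-1})$. Since
$|\Delta_j|^2\le|\Delta_j|+|\Delta_j|^3$, the error is at most
$\sum_V|e_V||\Delta_j|+C|\Delta_j|^3$. The new coefficients are
$\F_{t_{j-1}}$-measurable. So the linear terms have mean zero, and the diagonal
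quadratic terms of the two expansions have equal means. Consequently
\begin{align*}
 &\E\bigl[U_j(z_j,y_j)-U_{j-1}(z_{j-1},y_{j-1})\bigr]\\
 &\qquad\ge\E\Bigl[U_j(z_j,y_{j-1})-U_j(z_{j-1},y_{j-1})
 -\sum_V|e_V||\Delta_j|\Bigr]-\varepsilon_j,
\end{align*}
where $\sum_j\varepsilon_j\le C(\sqrt\tau+\eta)$ by \eqref{eq:moments}.

For $|e|\le C$ and $s\ge0$,
\[
 |e|s\le\theta\kappa^rH(e/\kappa)+\theta^{-1}\kappa^{2-r}s^2
 +C_{\theta,\kappa}s^3 .
\]
If $|e|\le\kappa$, this follows from $H(e/\kappa)\ge e^2/(2\kappa^2)$ and the
inequality of the means. Otherwise it follows from $H(e/\kappa)\ge1/2$. Apply
it with $e=e_V$ and $s=|\Delta_j|$. The terms containing $U_j$ and $H$ combine
into $\tilde u(z_{j-1}+v_j)-\tilde u(z_{j-1})$, where $\tilde u$ is the
function \eqref{eq:Uprime} with $U=U_j$, $y=y_{j-1}$ and $c_V=V(z_{j-1})$.
This is an $\F_{t_{j-1}}$-measurable element of $\U'$. Summing over $j$, and
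using \eqref{eq:dynkin} to bound $U_0(z,0)$ from below, we obtain
\begin{align*}
 \E\Bigl[u(z)-u\Bigl(z+\Phi(\Gamma)+\sum_jv_j\Bigr)\Bigr]
 \le{}&\sum_jD_{\U'}(v_j,t_{j-1})+B\alpha+C\theta^{-1}\kappa^{2-r}\\
 &+C(1+C_{\theta,\kappa})\sqrt\tau+C\eta\sqrt M .
\end{align*}
As $r<2$, successive choices of $\kappa,\tau,\eta$ make the sum of the last
three terms at most $\delta$. \qed

\medskip
\emph{The special vectors.} For integers $R\ge8$ and $N\ge1$, let
$\varphi_{R,N}:\R\to[0,R]$ be a nondecreasing function carrying the standard
Gaussian law to the law with density
\[
 (N\log R)^{-1}h^{-1-r}\qquad(1\le h\le R)
\]
and remaining mass at zero. This law has $r$th moment $1/N$, and
$\varphi_{R,N}$ has a single discontinuity.

A \emph{template of level $n$} is a triple $\pi=(R,\mathbf b,c)$, where
$8\le R\le n$, $\mathbf b=(b_1,\ldots,b_n)$, and
$b_k,c\in2^{-n}\mathbb Z\cap[0,n]$. Once $N_n$ has been chosen, put
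\[
 X_\pi(y,y')=y'\Bigl(\sum_{k\le n}b_k^2\,\varphi_{R,N_n}(y_k)^2\Bigr)^{1/2}
\]
on $\R^n\times\R$ with standard Gaussian measure. The law of $X_\pi$ is
symmetric and the measure is nonatomic. So $X_\pi$ is an odd nondecreasing
function of a standard $r$-stable variable $Z_\pi$ on the same space.

Put $\mu_n=n\E|Z|+2$, and choose integers $m_n\ge n^{1/p}$ with
\begin{equation}\label{eq:m}
 \mu_n\sum_{j>m_n}(n/j)^{1/p}\le2^{-n}.
\end{equation}
The other parameters are defined recursively, starting with $\U_1=\{u_0\}$ and
$\delta_1=1/2$. Suppose that $\U_l,\delta_l$ are known for $l\le n$, and $M_l$
for $l<n$. Let $B_l\ge1$ be a Lipschitz constant for $\U_l$. Choose $N_n\ge n$
so large that $\epsilon_n=m_n^2\mu_nN_n^{-1/r}$ satisfies
\begin{equation}\label{eq:N}
 2m_nB_n\epsilon_n\le\delta_n/8,\qquad
 (m_l+1)M_lB_l\epsilon_n\le2^{-n}\delta_l/8\quad(l<n).
\end{equation}
Put $\alpha_n=\delta_n/(4(m_n+1)B_n)$. For each template of level $n$, choose
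$F_\pi\in C_c^\infty(\R^{n+1})$ within $\alpha_n/(m_n^2N_n)$ of $cZ_\pi$ in the
Gaussian $L_1$-norm. Let $\mathcal P_n$ be the finite set consisting of these
functions and zero. Apply Lemma~\ref{lem:insert} to $\U_n$ with
\[
 d=(n+1)m_nN_n,\quad A=1+m_n^2N_n\max_{F\in\mathcal P_n}\|F\|_{C^3},\quad
 \delta=\frac{\delta_n}{4(m_n+1)} .
\]
Call the resulting objects $\U_{n+1},M_n,\eta_n$, and set
$\delta_{n+1}=\delta_n/(4(m_n+1)M_n)$. Then $\delta_n\le2^{-n}$ and
$u_0\in\U_n$ for all $n$. By the central limit theorem we may decrease $\eta_n$
so that
\begin{equation}\label{eq:L1}
 \E|F(\gamma_1,\gamma_2)|\le\mu_n,\qquad
 \E\Bigl|N_n^{-1/r}\sum_{i\le N_n}F(\gamma_{2i-1},\gamma_{2i})\Bigr|\le\mu_n
\end{equation}
for every $F\in\mathcal P_n$ and all independent $\eta_n$-fine sums $\gamma_j$,
of dimension $n$ for odd $j$ and dimension one for even $j$.

Let $(\mathcal C_{n,i})_{i\ge1}$ be given by Proposition~\ref{prop:os} for
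$\eta_n$. Consider the sequences
\[
 (F,t_0),\ (\gamma_1,t_1),\ \ldots,\ (\gamma_j,t_j),\qquad0\le j\le2N_n,
\]
with the following properties: $n\le t_0<t_1<\cdots<t_j$; the map
$F:\Omega\to\mathcal P_n$ is $\F_{t_0}$-measurable and is zero outside
$\Omega_1\cup\cdots\cup\Omega_n$; and $\gamma_i$ is an $\eta_n$-fine sum on
$(t_{i-1},t_i]$, of dimension $n$ or one as above. There are countably many
such sequences. Fix an injection $\sigma_n$ from them into $\mathbb N$. The
\emph{code} of $\gamma_i$ is the value of $\sigma_n$ at the part of the
sequence preceding $(\gamma_i,t_i)$.

\begin{definition}
Such a sequence is \emph{special of level $n$} if $j=2N_n$ and each $\gamma_i$
has its spectrum in the set $\mathcal C_{n,k}$ whose index $k$ is its code. The
associated \emph{special vector} is
\[
 x=\sum_{i=1}^{N_n}N_n^{-1/r}F(\gamma_{2i-1},\gamma_{2i}).
\]
The $i$th summand is a \emph{piece} of $x$, and it \emph{occupies} the interval
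$(t_{2i-2},t_{2i}]$.
\end{definition}

A special vector is always considered together with its sequence. For a linear
combination $v$ of special vectors, let $v^I$ be the result of keeping only the
pieces that occupy subintervals of $I$.

\begin{lemma}\label{lem:defect}
Let $v$ be a finite linear combination of special vectors of levels at least
$n$. Suppose that, for each $l$, there are at most $m_l$ terms of level $l$,
with coefficients of modulus at most $m_l$. Then $D_{\U_n}(v^I,a)\le\delta_n$
for every interval $I=(a,b]$.
\end{lemma}

\emph{Proof.} We argue by downward induction on $n$. Above the highest level
present the combination is zero, and there is nothing to prove. Let $w$ be the
part of $v$ of levels greater than $n$. By \eqref{eq:L1}, removing one piece
from each term of level $l$ changes $v^I$ by at most $\epsilon_l$ in $L_1$.

Cut $I$ at the initial times $t_0$ of the sequences of level $n$. This gives at
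most $m_n+1$ intervals $I'=(a',b']$. Remove the pieces of level $n$ that cross
a cut. Next, for each two different sequences of level $n$, remove from both
the piece containing the first entry at which they differ, unless that entry is
the initial one. The total change is at most $2m_n\epsilon_n$.

Consider two remaining pieces of level $n$. Either they have the same position
and their sequences agree to the end of that position, in which case we merge
them, or their four codes are distinct. For a piece occupying part of $I'$, the
map $F$ is $\F_{a'}$-measurable. The remaining contribution of level $n$ inside
$I'$ therefore has the form
\[
 \Phi(\Gamma)=\sum_ic_iF_i(\gamma_i',\gamma_i''),\qquad
 \sum_i|c_i|\le m_n^2N_n,
\]
with at most $m_nN_n$ terms. The fine sums listed in $\Gamma$ have distinct
codes, so their spectra have pairwise inner products at most $\eta_n$. A linear
combination of independent symmetric $r$-stable variables is again one. Thus
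the choice of the $F_\pi$ shows that Lemma~\ref{lem:insert} applies with
$\alpha=\alpha_n$.

Let $(I_j')$ be the partition of $I'$ which it supplies. The induction
hypothesis applies to each $w^{I_j'}$, so
\[
 D_{\U_n}\Bigl(\Phi(\Gamma)+\sum_jw^{I_j'},\,a'\Bigr)
 \le M_n\delta_{n+1}+B_n\alpha_n+\frac{\delta_n}{4(m_n+1)}
 =\frac{3\delta_n}{4(m_n+1)} .
\]
Add these estimates by \eqref{eq:subadd}. There are fewer than $(m_n+1)M_n$
cuts in all, and the pieces of $w^I$ lost at these cuts have total $L_1$-norm
at most $(m_n+1)M_n\sum_{l>n}\epsilon_l$. By \eqref{eq:N}, restoring all
removed pieces adds at most $\delta_n/4$ to the defect. \qed

\begin{proposition}\label{prop:kernel}
There are a proper closed subspace $\mathcal N\subset L_p$ and $c_0>0$ such
that $\operatorname{dist}(x,\mathcal N)^p\le1/(c_0n)$ for every special vector
$x$ of level $n$.
\end{proposition}

\emph{Proof.} List the special vectors as $x_2,x_3,\ldots$, with levels
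$n_2,n_3,\ldots$. Fix $z>0$ with $u_0(z)>4$ and put $c_0=z^{-p}$. We claim that
\begin{equation}\label{eq:lower}
 c_0|s|^p\le\E\Bigl[\Bigl|s+\sum_ic_ix_i\Bigr|^p\,\Big|\,\Omega_k\Bigr]
 +\sum_i\frac{|c_i|^p}{n_i}
\end{equation}
for every $k$, every $s\in\R$ and every finitely supported $(c_i)$.

By homogeneity take $s=z$, and suppose that the right side is less than one.
Vectors of level below $k$ vanish on $\Omega_k$ and may be omitted. We use the
usual splitting of an $\ell_p$-bounded sequence into a few large coordinates
and a remainder small in $\ell_1$, as in \cite[Section 4]{JC26}. The $j$th
largest coefficient at level $n$ has modulus at most $(n/j)^{1/p}$. Let $v$ be
the sum obtained by keeping the $m_n$ largest at each level $n$. By
\eqref{eq:m} and \eqref{eq:L1}, the remainder has conditional $L_1$-norm at
most one on $\Omega_k$. Hence $\E[|z+v|^p\,|\,\Omega_k]\le2$ and
$\E[u_0(z+v)\,|\,\Omega_k]\le3$.

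On the other hand, $v=v^{(k,b]}$ for large $b$, so Lemma~\ref{lem:defect} gives
$D_{\U_k}(v,k)\le2^{-k}$. Test this with $u_0$, taking the starting point equal
to $z$ on $\Omega_k$ and letting it tend to infinity elsewhere. We obtain
$\E[u_0(z+v)\,|\,\Omega_k]\ge u_0(z)-1>3$. This contradiction proves
\eqref{eq:lower}.

Put $e_k=2^{k/p}\chi_{\Omega_k}$, and let $\mathcal N$ be the closed span of the
vectors
\[
 x_i-(c_0n_i)^{-1/p}e_i,\qquad i\ge2 .
\]
The distance estimate is immediate. Let
$f=e_1+\sum_ic_i(x_i-(c_0n_i)^{-1/p}e_i)$ be a finite sum, and put
$\Theta=\sum_i|c_i|^p/n_i$. Apply \eqref{eq:lower} to $f$ on each $\Omega_k$,
multiply by $2^{-k}$, and add. The result is $c_0+\Theta\le\|f\|_p^p+\Theta$.
Therefore $e_1\notin\mathcal N$. \qed

\medskip
\emph{The structure of a copy of $L_r$.} Let $S$ be another copy of the Cantor
set with its fair measure. Fix an isomorphic embedding
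$J:L_r(S)\to L_p(\Omega)$, with range $E$. Constants in $\asymp$ depend only on
$J$ and $p$. A \emph{step function} on $S$ is a locally constant function.

The functions $|f|^p$, for $f$ in the unit ball of $E$, are uniformly
integrable. Otherwise there would be $f_i$ in that ball and disjoint sets $A_i$
with $\int_{A_i}|f_i|^p\ge\varepsilon$. The average of
$\|\sum_{i\le N}\pm f_i\|_p^p$ would then be at least $N\varepsilon/2$, whereas
it is $O(N^p)$ because $E$ is normable. It follows also that a subset of $E$
bounded in probability is bounded in $L_p$.

\begin{definition}
Let $W\ge0$ be a random variable. A linear space $\mathcal V$ of random vectors
in $\R^K$ has \emph{weight} $W$ if, for every $a$ and $\varepsilon>0$, there
are $X\in\mathcal V$ and a block $\xi$ on some interval $(a,b]$ with
$\|X-W\xi\|_0<\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:weight}
\begin{enumerate}
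\item[(1)] Let $g_j^1,\ldots,g_j^K$ be measurable maps from $\Omega$ into a
finite-dimensional Euclidean space $\mathcal H_j$. Suppose that, for all $k,l$
and almost every pair $(\omega,\omega')$,
\[
 \langle g_j^k(\omega),g_j^l(\omega)\rangle\to W(\omega)^2\delta_{kl},\qquad
 \langle g_j^k(\omega),g_j^l(\omega')\rangle\to0 .
\]
If $\mathcal V$ contains $X_{j,\zeta}=(\langle g_j^k,\zeta\rangle)_{k\le K}$ for
all $j$ and $\zeta\in\mathcal H_j$, then it has weight $W$.
\item[(2)] Suppose that $\mathcal V$ has weight $W$. Given $k\le K$, $\eta>0$
and a set $\mathcal C$ from Proposition~\ref{prop:os}, the block in the
definition of weight can be replaced by an $\eta$-fine sum whose first $k$
coordinates form a vector with spectrum in $\mathcal C$.
\end{enumerate}
\end{lemma}

\emph{Proof.} (1) Let $A$ be the intersection of $\{W>0\}$ with an atom of
$\F_a$. Take $\zeta$ standard Gaussian in $\mathcal H_j$. Expanding the square
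and using bounded convergence gives, for $t\in\R^K$,
\[
 \E_\zeta\Bigl|\int_A\bigl(e^{it\cdot X_{j,\zeta}/W}-e^{-|t|^2/2}\bigr)
 \,d\Prob\Bigr|^2\longrightarrow0 .
\]
Integrate against $e^{-|t|^2}dt$ and sum over the finitely many sets $A$. We can
then select $\zeta_j$ so that the law of $X_{j,\zeta_j}/W$ on each nonnull $A$
tends to the standard Gaussian law. On the part of each atom where $W=0$,
extend this vector by a standard Gaussian vector.

For large $j$ and $m$, the conditional law on each atom is close to that of a
block built from $m$ signs. Match the two laws on a fine finite partition of a
large cube. Since the measure is nonatomic, this gives a vector $\xi$, close in
probability to the extended vector, which has the block law on every atom. Its
level sets in each atom have dyadic rational measures. An arbitrarily small
change makes them clopen without altering those measures, and $\xi$ is then a
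block on some $(a,b]$.

Finally, $\E_\zeta\|X_{j,\zeta}\chi_{\{W=0\}}\|_0\to0$, so the $\zeta_j$ can be
selected to make $X_{j,\zeta_j}$ tend to zero in probability on $\{W=0\}$ as
well. Thus $\|X_{j,\zeta_j}-W\xi\|_0$ can be made arbitrarily small.

(2) Choose $X_i\in\mathcal V$ and blocks $\xi_i$ on successive intervals after
$a$, with $\|X_i-W\xi_i\|_0<\varepsilon2^{-i}$. Every finite combination with
coefficients of modulus at most one has error less than $\varepsilon$. Take an
integer $m\ge1/\eta$ and add the blocks in consecutive groups of $m^2$, with
coefficients $1/m$. The spectra of the first $k$ coordinates of these sums are
disjointly supported unit vectors. The open set $\mathcal C$ meets their closed
span. It therefore contains a finite combination of them with nonnegative
rational coefficients. The same combination of the grouped sums is the required
fine sum. \qed

The next lemma constructs a random measure from square functions, a technique
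used in \cite[Section 9]{JMST79}. Its atomic form is analogous to the
representation of operators in \cite{Ka78}.

\begin{lemma}\label{lem:atoms}
There are random variables $\beta_k\ge0$ with $\sum_k\beta_k^2<\infty$ almost
surely, and measurable maps $s_k:\Omega\to S$, with the following properties.
\begin{enumerate}
\item[(1)] If $\xi_k$ are independent copies of a bounded variable $\xi$,
independent of $\omega$, then
$\E\bigl(\sum_k\beta_k^2\xi_k^2\bigr)^{p/2}\asymp\|\xi\|_r^p$.
\item[(2)] For every $K$, the space of vectors $(g(s_1),\ldots,g(s_K))$, with
$g$ a step function, has weight $1$.
\item[(3)] For every step function $g$, the space $E$ has weight
$\bigl(\sum_k\beta_k^2g(s_k)^2\bigr)^{1/2}$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Let $\mathcal D_l$ be the family of cylinders of length $l$ in
$S$. For each cylinder $I$, fix a point $s_I\in I$, and let $h_I$ be the Haar
function with $|h_I|=\chi_I$. For a finitely supported probability vector
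$\lambda=(\lambda_l)$, define a random measure on $S$ by
\[
 \nu_\lambda=\sum_l\lambda_l\sum_{I\in\mathcal D_l}(Jh_I)^2\,\delta_{s_I}.
\]
Let $g$ be constant on each cylinder occurring here. With independent standard
Gaussian coefficients $\zeta_I$, put
$g_\zeta=\sum_l\sqrt{\lambda_l}\sum_{I\in\mathcal D_l}\zeta_Ig(s_I)h_I$. At a
fixed point, $g_\zeta$ is Gaussian with variance $g^2$, and $Jg_\zeta$ is
Gaussian with variance $\int g^2d\nu_\lambda$. Equivalence of the moments of a
Gaussian vector gives
\begin{equation}\label{eq:nu}
 \E\Bigl(\int g^2\,d\nu_\lambda\Bigr)^{p/2}
 \asymp\E_\zeta\|g_\zeta\|_r^p\asymp\|g\|_r^p .
\end{equation}
Carry out the same computation on a subset of $\Omega$ and use the uniform
integrability in $E$. For fixed $g$, this shows that the integrands on the left
are uniformly integrable.

We use \cite[Lemma A1.1]{DS94}: if the convex hull of a sequence of nonnegative
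random variables is bounded in probability, then some convex combinations of
its successive tails converge almost surely to a finite limit. Apply this to
the mass of each cylinder in turn and diagonalize. We get $\lambda^j$, with
supports tending to infinity, such that $\nu_j=\nu_{\lambda^j}$ converges
weak$^*$ almost surely to a finite random measure $\nu$. By uniform
integrability, the two outer terms of \eqref{eq:nu} remain equivalent with $\nu$
in place of $\nu_\lambda$, for every step function $g$. In particular
$\nu(\{s\})=0$ almost surely for each fixed $s$.

Enumerate the atoms of $\nu$ measurably as $\beta_k^2\delta_{s_k}$, and let
$\beta_0^2$ be the mass of its diffuse part. Where there are only finitely many
atoms, continue with $\beta_k=0$, taking for $s_k$ the first unused point of a
fixed sequence of independent uniform points of $S$. The $s_k$ are then
distinct, and the law of each is nonatomic.

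Give $g$ independent values with the law of $\xi$ on the cylinders of
$\mathcal D_l$. Average the equivalence for $\nu$ over these values and let
$l\to\infty$. The law of large numbers and dominated convergence yield
\[
 \E\Bigl(\beta_0^2\|\xi\|_2^2+\sum_{k\ge1}\beta_k^2\xi_k^2\Bigr)^{p/2}
 \asymp\|\xi\|_r^p .
\]
As $\|\xi\|_2/\|\xi\|_r$ can be arbitrarily large, $\beta_0=0$. This proves (1).

For almost every pair $(\omega,\omega')$, all the points $s_k(\omega)$ and
$s_l(\omega')$ are distinct. To prove (2), apply Lemma~\ref{lem:weight}(1),
taking for $g_j^k(\omega)$ the unit vector of $\ell_2(\mathcal D_j)$ indexed by
the cylinder containing $s_k(\omega)$. To prove (3), take $K=1$ and let
$g_j(\omega)$ have the coordinates
$(\lambda_l^j)^{1/2}g(s_I)Jh_I(\omega)$, $I\in\mathcal D_l$. Then
$|g_j|^2\to\int g^2d\nu$. For each fixed $l$, the Cauchy--Schwarz inequality
gives
\[
 \limsup_j|\langle g_j(\omega),g_j(\omega')\rangle|
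 \le\|g\|_\infty^2\sum_{I\in\mathcal D_l}
 \bigl(\nu_\omega(I)\nu_{\omega'}(I)\bigr)^{1/2}.
\]
The right side tends to zero as $l\to\infty$, because $\nu_\omega$ and
$\nu_{\omega'}$ are mutually singular. \qed

\medskip
\emph{Approximation by special vectors.} Fix $8\le R\le n$, and write $N=N_n$
and $\varphi=\varphi_{R,N}$. Let $G_i,G_{ik}$ be independent standard Gaussian
variables, independent of $\omega$. For a possibly random sequence
$\mathbf b\in\ell_2$, and a locally constant map $F:\Omega\to\mathcal P_n$
vanishing outside $\Omega_1\cup\cdots\cup\Omega_n$, put
\[
 Y_{\mathbf b}=\sum_{i\le N}G_i\Bigl(\sum_kb_k^2\varphi(G_{ik})^2\Bigr)^{1/2},
 \qquad
 Y_F=N^{-1/r}\sum_{i\le N}F(G_{i1},\ldots,G_{in},G_i).
\]

\begin{lemma}\label{lem:model}
There are $f_j\in E$ and special vectors $x_j$ of level $n$ such that
\[
 \|f_j\|_p\to\|Y_\beta\|_p,\qquad\|f_j-x_j\|_p\to\|Y_\beta-Y_F\|_p .
\]
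Moreover $\|Y_\beta\|_p\asymp1$, and the variables $|Y_\beta|^p$ are uniformly
integrable as $R$ and $n$ vary.
\end{lemma}

\emph{Proof.} Fix $K\ge n$, a large $t_0$, and a small $\varepsilon\le\eta_n$. We
build a special sequence starting with $(F,t_0)$. At step $i$, use
Lemmas~\ref{lem:atoms}(2) and~\ref{lem:weight}(2) to find a step function $g_i$
such that $(g_i(s_k))_{k\le K}$ is within $\varepsilon$ in $\|\cdot\|_0$ of an
$\varepsilon$-fine sum $\hat\gamma_i$ on the next interval. Let $\gamma_{2i-1}$
consist of the first $n$ coordinates of $\hat\gamma_i$. We require its spectrum
to lie in the set prescribed by its code. Now $\varphi\circ g_i$ is a step
function, so $E$ has weight
\[
 W_i=\Bigl(\sum_k\beta_k^2\varphi(g_i(s_k))^2\Bigr)^{1/2}.
\]
Choose $X_i\in E$ and an $\varepsilon$-fine sum $\gamma_{2i}$ on the following
interval, with spectrum in the prescribed set, such that
$\|X_i-W_i\gamma_{2i}\|_0<\varepsilon$. After $N$ steps we have a special vector
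$x$ and a vector $f=\sum X_i\in E$.

The fine sums $\hat\gamma_i,\gamma_{2i}$ are independent of each other and of
$\F_{t_0}$. Let $t_0\to\infty$ and $\varepsilon\to0$. Jointly with $(\beta,F)$,
they converge in law to the independent Gaussian variables
$(G_{ik})_{k\le K},G_i$. The function $\varphi$ is continuous almost
everywhere. Omitting the indices $k>K$ changes each square root, in $W_i$ or in
$Y_\beta$, by at most $R(\sum_{k>K}\beta_k^2)^{1/2}$. Letting $K\to\infty$
along a diagonal sequence, we get $(f_j,x_j)\to(Y_\beta,Y_F)$ in law. The $f_j$
are bounded in probability, hence in $L_p$, so the $|f_j|^p$ are uniformly
integrable. The $x_j$ are uniformly bounded. This gives the two limits.

The variable $Y_\beta$ has the law of $G_1(\sum_k\beta_k^2\xi_k^2)^{1/2}$, where
$\xi_k=(\sum_{i\le N}\varphi(G_{ik})^2)^{1/2}$. Since $r<2$, we have
$\E\xi_k^r\le1$. The event that exactly one summand is nonzero gives
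$\E\xi_k^r\ge1-1/(r\log R)\ge1/2$. Hence $\|Y_\beta\|_p\asymp1$ by
Lemma~\ref{lem:atoms}(1). All the $Y_\beta$ are thus limits in law of vectors in
one ball of $E$, which proves the last assertion. \qed

The remaining step is to choose $F$. It rests on the familiar fact that
averaging over many scales produces stable laws; compare \cite{Al81}.

\begin{lemma}\label{lem:template}
For every $\varepsilon>0$ there is $R$ such that, for all large $n$, some $F$ as
above satisfies $\|Y_\beta-Y_F\|_p^p<\varepsilon$.
\end{lemma}

\emph{Proof.} Define random functions
\[
 \Lambda(h)=\sum_k\bigl(1-e^{-\beta_k^2h^2/2}\bigr),\qquad
 \Psi_R(t)=\frac1{\log R}\int_1^R\Lambda(th)h^{-1-r}\,dh .
\]
Let $\xi$ be bounded with $\|\xi\|_r\le1$, and put $Q=\sum_k\beta_k^2\xi_k^2$.
Independence gives
\[
 \E[e^{-Q/2}\,|\,\beta]\le\exp\bigl(-\E_\xi\Lambda(\xi)\bigr).
\]
If $\E[Q^{p/2}|\beta]\le s$, Markov's inequality bounds the left side from below
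by $\frac12\exp(-(2s)^{2/p}/2)$. By Lemma~\ref{lem:atoms}(1), the variables
$\E_\xi\Lambda(\xi)$ are therefore bounded in probability, uniformly in $\xi$.
Take first $\xi=R$ with probability $R^{-r}$ and zero otherwise, and then
$\xi=\varphi_{R,1}(G_1)$. It follows that $R^{-r}\Lambda(R)$ and $\Psi_R(1)$ are
bounded in probability, uniformly in $R$.

The function $\Lambda$ is nondecreasing, and $\Lambda(th)\le t^2\Lambda(h)$ for
$t\ge1$. For $\delta\le t\le1/\delta$ we thus have
\begin{equation}\label{eq:edge}
\begin{aligned}
 |\Psi_R(t)-t^r\Psi_R(1)|
 &=\frac{t^r}{\log R}\Bigl|\Bigl(\int_R^{tR}-\int_1^t\Bigr)
   \Lambda(h)h^{-1-r}\,dh\Bigr|\\
 &\le C_\delta\,\frac{R^{-r}\Lambda(R)+\Lambda(1)}{\log R}.
\end{aligned}
\end{equation}
The right side tends to zero in probability as $R\to\infty$.

For fixed $R$, choose locally constant random templates $\pi=(R,\mathbf b,c)$ of
level $n$ such that $\|\mathbf b-\beta\|_{\ell_2}\to0$ and $c^r\to\Psi_R(1)$ in
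probability as $n\to\infty$. Then $Y_{\mathbf b}-Y_\beta\to0$ in probability,
because
\[
 \E[(Y_{\mathbf b}-Y_\beta)^2\,|\,\omega]
 \le R^{2-r}\|\mathbf b-\beta\|_{\ell_2}^2 .
\]
For fixed $\omega$ we have $\E\cos tX_\pi=\prod_k(1-\psi_k/N)$, where
\[
 \psi_k=\frac1{\log R}\int_1^R\bigl(1-e^{-t^2b_k^2h^2/2}\bigr)h^{-1-r}\,dh .
\]
So $N(1-\E\cos tX_\pi)$ differs from $\sum\psi_k$ by at most $(\sum\psi_k)^2/N$.
As $n\to\infty$, it tends to $\Psi_R(t)$ in probability, uniformly for $t$ in
compact sets.

Choose $\varepsilon_1>0$ so that every $|Y_\beta|^p$ has integral less than
$\varepsilon/2$ over any set of measure less than $\varepsilon_1$. Choose $C>1$
with $\Prob(\Psi_R(1)>(C-1)^r)<\varepsilon_1/2$ for all $R$. If $F$ uses only
zero and templates with $c\le C$, then $\E|Y_F|\le C\E|Z|+1$. For all such $F$,
$R$ and $n$, the variables $|Y_\beta-Y_F|^p$ are therefore uniformly
integrable. Choose $\varepsilon_2>0$ so that, for these variables and any event
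$A$,
\[
 \|\chi_A(Y_\beta-Y_F)\|_0<3\varepsilon_2\quad\Longrightarrow\quad
 \|\chi_A(Y_\beta-Y_F)\|_p^p<\varepsilon/2 .
\]
Let $\delta$ be given by Lemma~\ref{lem:couple} for $C$ and $\varepsilon_2$.

Let $A$ be the clopen set of those $\omega\in\Omega_1\cup\cdots\cup\Omega_n$ for
which $c\le C$ and $X_\pi$ satisfies \eqref{eq:couple}. By \eqref{eq:edge} and
the convergence just proved, $\Prob(A)>1-\varepsilon_1$ if first $R$ and then
$n$ are large. Put $F=F_\pi$ on $A$ and $F=0$ elsewhere. On $A$ we pass from
$Y_\beta$ to $Y_F$ by three replacements: $\beta$ by $\mathbf b$, each copy of
$X_\pi$ by the corresponding copy of $cN^{-1/r}Z_\pi$, and $cZ_\pi$ by $F_\pi$.
For large $n$, each has error less than $\varepsilon_2$ in $\|\cdot\|_0$. The
first was estimated above, the second is Lemma~\ref{lem:couple} applied for
fixed $\omega$, and the third has $L_1$-error at most $\alpha_n$. Outside $A$ we
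have $Y_F=0$, and the choice of $\varepsilon_1$ applies. \qed

\emph{Proof of Theorem~\ref{thm:counter}.} Let $\mathcal N$ be the subspace of
Proposition~\ref{prop:kernel}, and let $E\subset L_p$ be isomorphic to $L_r$. By
Lemmas~\ref{lem:model} and~\ref{lem:template} there is $c_E>0$ with the
following property. For every $\varepsilon>0$ and all large $n$, there are
$f\in E$ with $\|f\|_p\ge c_E$ and a special vector $x$ of level $n$ with
$\|f-x\|_p^p<\varepsilon$. Then
\[
 \operatorname{dist}(f,\mathcal N)^p<\varepsilon+1/(c_0n).
\]
So the quotient map is not bounded below on $E$. \qed

\medskip
By Kalton's theorem on operators into $L_0$ \cite{Ka80}, the space
$L_p/\mathcal N$ admits no nonzero operator into $L_0$: its composition with
the quotient map would preserve a copy of $L_{1+p}$. By
Theorems~\ref{thm:seq} and~\ref{thm:fun}, the same space contains $\ell_q$ for
every $p<q\le2$ and $L_q$ for every $1+p<q\le2$. Theorem~\ref{thm:counter}
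concerns the quotient map, and we do not decide whether $L_{1+p}$ embeds in
$L_p/\mathcal N$ in some other way.

The positive results also apply to operators defined on $L_0$. Each $L_p$ is
dense in $L_0$, and the two topologies agree on the stable subspaces used
above. Letting $p$ tend to zero, we see that a nonzero operator from $L_0$ into
a Hausdorff topological vector space preserves a copy of $\ell_q$ for
$0<q\le2$ and a copy of $L_q$ for $1<q\le2$.

\end{document}
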